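\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}

\title{The $S_n$-equivariant Euler characteristic of $\cM_{g,n}$ in every weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

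\begin{abstract}
We extend to all weights the formula of Chan, Faber, Galatius, and Payne for the equivariant top weight Euler characteristic of $\cM_{g,n}$. In each weight the result holds for all $g$ and $n$ and involves finitely many constants from low genus. We evaluate these in weight four, the first open case. We also determine the asymptotics as $n\to\infty$ in every positive weight.
\end{abstract}

\maketitle

\section{Introduction}

For $2g-2+n>0$, let $\cM_{g,n}$ be the moduli stack of smooth complex $n$-pointed curves of genus $g$. The weight graded pieces of its cohomology are Hodge structures with an action of $S_n$. Let $K=\bigoplus_{w\geq 0}K_w$ be the rational Grothendieck ring of effective polarizable Hodge structures, graded by weight, and let $L=[\QQ(-1)]\in K_2$. Writing Frobenius characteristics in terms of the power sums $p_m$, we set
\[
z_g^{(w)}=\sum_{n,i}(-1)^i\ch\Gr^W_wH^i_c(\cM_{g,n};\QQ),\qquad z_g=\sum_{w\ge0} z_g^{(w)},\qquad \bz=\sum_{g\geq0}\hbar^{g-1}z_g .
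\]
A superscript $(w)$ always denotes the part of weight $w$. By Poincar\'e duality, $z_g^{(w)}$ also describes the ordinary cohomology in weight $w$ below the top.

Chan, Faber, Galatius, and Payne \cite{CFGP} proved Zagier's conjectured formula for $z_g^{(0)}$. For $g\ge2$ it is a finite sum of Laurent monomials in the $P_m=1+p_m$, each of degree $1-g$ and with a pure power as denominator. Payne and Willwacher found formulas in weights $2$ and $11$ \cite{PW2,PW11}, and weight $13$ is treated in \cite{CLPW}. Weights $1,3,5,7,9$ do not occur \cite{AC,BFP}. Each of these results starts from a description of $H^w(\Mbar_{g,n})$ for the weight in question. To our knowledge, no such formula was known in any even weight above $2$.

Our main result covers all weights at once. Its first ingredient is the \emph{ordinary} cohomology of moduli spaces in \emph{low} weight. Take a second set of power sums $y_m$, of degree $m$, and write $e(\cM_{h,n})=\sum_i(-1)^i\ch H^i(\cM_{h,n};\QQ)$ in these variables, with coefficients in $K$. Let $\Exp$ and $\Log$ be the plethystic exponential and logarithm, and put
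\[
u=\Exp(y_1),\qquad \Phi_h=u^{-1}\sum_{n\ge0} e(\cM_{h,n})\quad(h\geq2),\qquad \Omega=(1-\hbar)\sum_{h\geq0}\hbar^h\Phi_h .
\]
Here $\Phi_0$ and $\Phi_1$ are the explicit series \eqref{eq:Phi01}. We shall see that $\Phi_h^{(w)}$ is a polynomial of degree at most $w$, and that it equals the weight $w$ part of $\Exp\big(L(1+y_1)/(1-L)\big)$ for $h\geq \frac32w+1$. Thus $\Omega^{(w)}$ is a polynomial in $\hbar,y_1,\dots,y_w$.

The second ingredient is a linear operation $\av{\,\cdot\,}$ that eliminates the variables $y_m$. Let $\mu$ be the M\"obius function and $B_r$ the Bernoulli numbers, with $B_1=-\frac12$. Put
\begin{gather*}
Z_m=\frac1m\sum_{d\mid m}\mu(m/d)\frac{P_d}{\hbar^d},\\
G_m(b)=b\log\big((1-\hbar^m)\,m\hbar^mZ_m\big)-\sum_{\substack{k\geq1,\ r\geq0\\ r+k\geq2}}\frac{(r+k-2)!\,B_r}{r!\,k!}\,\frac{b^k}{Z_m^{r+k-1}},
\end{gather*}
and define the \emph{cumulants}
\begin{equation}\label{eq:cumulant}
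c(j_1,\dots,j_k)=\sum_{m}\ \frac{d^kG_m}{db^k}(0)\ \prod_{i=1}^k\frac{\mu(m/j_i)}{m/j_i},
\end{equation}
where $m$ runs over the common multiples of the $j_i$. The \emph{average} $\av{y_{j_1}\cdots y_{j_k}}$ is the sum, over set partitions of $\{1,\dots,k\}$, of the product of the cumulants of the blocks. We extend it continuously, and linearly over series in $\hbar$ and the $p_m$.

\begin{theorem}\label{thm:main}
The $S_n$-equivariant Euler characteristics of $\cM_{g,n}$ in all weights are given by
\begin{equation}\label{eq:main}
\bz=\bz^{(0)}+C+\Log\av{\Exp W},\qquad\text{where}\quad W=\frac{u\,(\Omega-1)}{\hbar(1-\hbar)}-\frac{L\,P_1\,y_1}{(1-L)\hbar}.
\end{equation}
The term $C$ affects only genus $0$ and $1$, and equals
\[
C=\frac1\hbar\left(\frac{Lp_1^2}{2(1-L)}+\frac{Lp_2}{2(1+L)}-\frac{L^2}{1-L^2}\right)+\frac1{1-L^2}-\Phi_1|_{y=0}.
\]
\end{theorem}

\noindent The weight $w$ part of \eqref{eq:main} is therefore explicit, for all $g$ and $n$, in terms of the parts of weight at most $w$ of the finitely many classes $e(\cM_{h,n})$ with $2\le h<\frac32w+1$ and $n\le w$.

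The shape of Zagier's formula persists in every weight once logarithms are allowed. Put $\ell_j=\sum_{d\ge1}\frac{\mu(d)}d\log P_{jd}$, and give $P_m$ degree $m$.

\begin{corollary}\label{cor:structure}
For $g\geq2$ and $w\geq1$, the series $z_g^{(w)}$ is a finite $K_w$-linear combination of terms
\[
\ell_{j_1}\cdots\ell_{j_r}\cdot\frac{\prod_d P_d^{a_d}}{P_{m_1}^{k_1}\cdots P_{m_s}^{k_s}}\qquad\text{with}\quad r+s\leq w,\quad j_1+\dots+j_r\leq w,
\]
where all $a_d\ge0$ and the Laurent monomial has degree between $1-g$ and $1-g+4w$.
\end{corollary}

In weight $4$ we evaluate all the constants. Let $s_\lambda$ be the Schur functions in the variables $y_m$, and put
\begin{align*}
\alpha&=(1-\hbar)(s_1-s_2)+\hbar^2s_1+\hbar^3,\\
\beta&=(1-\hbar)(1-s_3+s_{31}-\hbar s_4-\hbar^2s_3)+\hbar^3s_1+\hbar^4(1+s_2)+\hbar^5s_1+\hbar^6 .
\end{align*}
Write $Z=P_1/\hbar$ and $\rho=\alpha-y_1$, and let a prime denote $\partial/\partial y_1$. Let $S(f)=\frac12(f^2+\Psi_2f)$, where $\Psi_2$ is the substitution $\hbar\mapsto\hbar^2$, $p_m\mapsto p_{2m}$, $y_m\mapsto y_{2m}$.

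\begin{theorem}\label{thm:four}
The weight four Euler characteristics are given by
\[
\bz^{(4)}=L^2\left(\frac{p_1^2-p_2-2}{2\hbar}+1+\av{J}-S\big(\av{Z\rho-\alpha'}\big)\right),
\]
where $J$ is the following polynomial of degree four in the $y_m$:
\[
J=S(Z\rho)+Z\big(\beta+\rho-S(\alpha)+(y_1-2\alpha)\alpha'\big)-\beta'+(\alpha')^2-\Psi_2(\alpha')+\alpha(\alpha'+\alpha'').
\]
\end{theorem}

The behavior for large $n$ does not depend on the constants from genus $2$ and higher, so we can determine it in every weight. Let $\chi_w(g,n)=\sum_i(-1)^i\dim\Gr^W_wH^i_c(\cM_{g,n};\QQ)$. For odd $w$, let
\[
\sigma_w=\dim\Gr^W_wH^1(\cM_{1,1};V^{\otimes(w-1)}),
\]
where $V$ is the first cohomology of the universal curve. By the Eichler--Shimura isomorphism, $\sigma_w>0$ for $w\geq11$; for instance $\sigma_{11}=2$ and $\sigma_{13}=22$.

\begin{theorem}\label{thm:asymptotics}
Fix $g\geq2$ and let $n\to\infty$. For $k\geq1$,
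\[
\frac{(-1)^n\chi_{2k}(g,n)}{(g+n-2)!}\sim
\begin{cases}
-\dfrac{B_g}{g!}\cdot\dfrac{((g-1)\log n)^k}{k!}&\text{if $g$ is even},\\[3mm]
\dfrac{(g-2)B_{g-1}}{2\,(g-1)!}\cdot\dfrac{((g-1)\log n)^{k-1}}{(k-1)!}&\text{if $g$ is odd}.
\end{cases}
\]
For odd $w\geq11$,
\[
\frac{(-1)^n\chi_{w}(g,n)}{(g+n-3)!}\sim
\begin{cases}
\sigma_w\,\dfrac{(g-3)B_{g-2}}{2\,(g-2)!}\cdot\dfrac{(\log n)^{w-3}}{(w-3)!}&\text{if $g$ is even},\\[3mm]
-\sigma_w\,\dfrac{(g-2)B_{g-1}}{(g-1)!}\cdot\dfrac{(\log n)^{w-2}}{(w-2)!}&\text{if $g$ is odd}.
\end{cases}
\]
In particular, for each $w\notin\{0,1,3,5,7,9\}$, we have $\chi_w(g,n)\neq0$ for all large $n$.
\end{theorem}

\noindent The counterpart in weight zero is \cite[Corollary~8.1]{CFGP}.

\medskip

The proof of Theorem~\ref{thm:main} uses no description of $H^*(\Mbar_{g,n})$. Section~\ref{sec:genus} shows that ordinary cohomology differs from its weight zero part by a polynomial factor in each weight. In Section~\ref{sec:duality} we apply the Getzler--Kapranov formula together with its Poincar\'e dual. The compactification drops out, and $\Exp\bz$ becomes a Gaussian transform of the generating function for ordinary cohomology. The positive weights can then be treated as a perturbation of weight zero, and the required averages are computed in Section~\ref{sec:average}. Section~\ref{sec:conclusion} assembles the formula, and the last two sections prove Theorems~\ref{thm:four} and~\ref{thm:asymptotics}.

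\begin{remark}
The idea of combining Poincar\'e duality with \cite{GK} is due to Faber, following Getzler, and led to the conjecture in weight zero; see the introduction of \cite{CFGP}. Evaluating such Gaussian transforms by Stirling's series goes back to \cite[\S9]{GK}. For the commutative graph complex, see \cite{ST} and \cite{Bor}. The series $Z_m$, and essentially the first two derivatives of $G_m$, appear in \cite{PW2}, which also contains a sharper form of Corollary~\ref{cor:structure} for $w=2$. Nonvanishing of Euler characteristics in weight $11$, with applications to point counts, is studied in \cite{CLPW,PWpoly}.
\end{remark}

\begin{remark}
We do not evaluate the finitely many constants in any even weight $w\geq6$, or in any odd weight beyond those already known. Any complete evaluation must determine them: the transform in Proposition~\ref{prop:duality} is invertible, so the weight $\le w$ part of $\bz$ determines the weight $\le w$ part of every $\Phi_h$. For $w=4$ we take the constants from \cite{Be08,Be09,BFP,BCPS}. These computations are used only for the explicit formulas of Section~\ref{sec:four}.
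\end{remark}

\section{Preliminaries}

\subsection{Plethystic operations}
The \emph{degree} of a monomial in $\hbar^{\pm1}$, $p_m$, $y_m$ is defined by $\deg\hbar=2$ and $\deg p_m=\deg y_m=m$. We work with series $f=\sum_{w\geq0}f^{(w)}$ in which each $f^{(w)}$ is a sum of homogeneous elements of $K_w\otimes\QQ[\hbar^{\pm1},p_m,y_m]$, one in each degree, with degrees bounded below. The bound may depend on $w$. Convergence is with respect to degree, in each weight separately. The contribution of $\cM_{g,n}$ to $\bz$ has degree $2g-2+n$.

The Adams operations $\Psi_m$ of $K$ extend to this ring by $\hbar\mapsto\hbar^m$, $p_j\mapsto p_{mj}$, and $y_j\mapsto y_{mj}$. They multiply weight and degree by $m$. If all terms of $f^{(0)}$ have positive degree, then $\Exp f=\exp\sum_m\Psi_m(f)/m$ converges. The inverse operation is $\Log f=\sum_m\frac{\mu(m)}m\Psi_m(\log f)$. We write $\partial_m=\partial/\partial y_m$ and
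\[
u_m=\Psi_m(u),\qquad v_m=\frac{u_m}{\hbar^m(1-\hbar^m)},\qquad \xi_m=\log u_m=\sum_{k\ge1}\frac{y_{mk}}k .
\]
M\"obius inversion gives $y_j=\sum_k\frac{\mu(k)}k\xi_{jk}$.

\subsection{The Getzler--Kapranov formula}
For $\gamma\in\hbar\,\QQ[L]$, put $\gamma_m=\Psi_m(\gamma)$ and
\[
\Delta_\gamma=\sum_{m\geq1}\gamma_m\Big(\frac m2\partial_m^2+\partial_{2m}\Big).
\]
These operators commute, preserve degree, and depend additively on $\gamma$. Let $F$, $F_c$, and $\overline F$ be the sums over $2h-2+n>0$ of $\hbar^{h-1}$ times the equivariant Euler characteristic of $H^*(\cM_{h,n})$, $H_c^*(\cM_{h,n})$, and $H^*(\Mbar_{h,n})$, respectively, written in the variables $y_m$. Thus $\bz=F_c|_{y=p}$. Applied to the stratification of $\Mbar_{g,n}$ by dual graphs, \cite[Theorem~8.13]{GK} says that
\begin{equation}\label{eq:GK}
\Exp\overline F=\exp(\Delta_\hbar)\Exp F_c .
\end{equation}

\subsection{Stable cohomology}\label{subsec:stable}
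The $S_n$-equivariant map
\[
\QQ[\kappa_1,\kappa_2,\dots][\psi_1,\dots,\psi_n]\longrightarrow H^*(\cM_{h,n};\QQ)
\]
is bijective in degrees at most $(2h-2)/3$ and injective in degrees at most $2h/3$. This combines the theorems of Madsen--Weiss \cite{MW} and Looijenga \cite{Lo} with Harer stability, in the range proved in \cite{Bol,RW}.

\section{The contribution of a single genus}\label{sec:genus}

Let $V$ be the first cohomology of the universal curve over $\cM_h$ for $h\geq2$, or over $\cM_{1,1}$. Plethystic expressions in $V$ and $L$ are virtual variations of Hodge structure, graded by weight, with $V$ of weight $1$. We write $e(\cM,-)$ for the Euler characteristic of ordinary cohomology with such coefficients. If a coefficient system is pure of weight $k$, then its $H^i$ has weights at least $k+i$.

Put
\begin{equation}\label{eq:t}
t=L^{-1}\Log(1+Ly_1)=y_1-Ls_2+L^2s_{21}-\cdots.
\end{equation}
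The coefficient of $L^j$ in $t$ is homogeneous of degree $j+1$. Define $\Phi_0$ and $\Phi_1$ by
\begin{equation}\label{eq:Phi01}
u\Phi_0=\frac{\Exp((1+L)t)}{1-L^2},\qquad u\Phi_1=e\big(\cM_{1,1},\Exp(V+(1-V+L)t)\big).
\end{equation}
The second series is explicit by the Eichler--Shimura isomorphism (see \cite{Ge}). Namely, $e(\cM_{1,1},\Sym^kV)$ is $1$ for $k=0$ and $0$ for odd $k$. For even $k>0$ it is $-L^{k+1}-\mathsf S_{k+2}$, where $\mathsf S_{k+2}$ has weight $k+1$ and twice the dimension of the space of level one cusp forms of weight $k+2$.

\begin{lemma}\label{lem:config}
For $h\geq2$ we have $u\Phi_h=e\big(\cM_h,\Exp((1-V+L)t)\big)$. Moreover,
\begin{equation}\label{eq:F}
F=\frac{u\,\Omega}{\hbar(1-\hbar)}-\frac1\hbar\left(\frac1{1-L^2}+\frac{y_1}{1-L}+\frac{y_1^2}{2(1-L)}+\frac{y_2}{2(1+L)}\right)-\Phi_1|_{y=0}.
\end{equation}
\end{lemma}

\begin{proof}
Getzler \cite{Ge} shows that the fiberwise compactly supported cohomology of the ordered configuration spaces of a family of smooth proper curves has equivariant Euler characteristic $\Exp\big((1-V+L)\Log(1+y_1)\big)$. Fiberwise Poincar\'e duality replaces $1-V+L$ by $L^{-1}(1-V+L)$ and $y_m$ by $L^my_m$. The series for ordinary cohomology is therefore $\Exp((1-V+L)t)$, and the Leray spectral sequence gives the first claim.

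For $n\geq1$, the fibers of $\cM_{1,n}\to\cM_{1,1}$ are configuration spaces modulo translation. So in genus $1$ we divide by $1-V+L=\Exp(-V)$ and discard the term with $n=0$. In genus $0$ we divide by $e(\mathrm{PGL}_2)=1-L^2$ and discard the terms with $n\leq2$. Before division, these terms are $1+(1+L)s_1+s_2+Ls_{11}$. This gives \eqref{eq:F}.
\end{proof}

The polynomiality in the next lemma is a form of representation stability; compare \cite{JR}.

\begin{lemma}\label{lem:polynomial}
We have $\Phi_h^{(0)}=1$ for all $h$. For $w\geq1$:
\begin{enumerate}
\item $\Phi_h^{(w)}$ is a polynomial of degree at most $w$;
\item its degree is at most $w-1$ if $h\geq2$ and $w\leq2h$;
\item it is the weight $w$ part of $\Exp\big(L(1+y_1)/(1-L)\big)$ if $h\geq\frac32w+1$.
\end{enumerate}
In particular, $\Omega^{(0)}=1$, and $\Omega^{(w)}$ is a polynomial involving no power of $\hbar$ above $\hbar^{3w}$.
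\end{lemma}

\begin{proof}
By \eqref{eq:t}, every term of $(1-V+L)t-y_1$ has positive weight, and has degree at most its weight. The bound on the degree is preserved by $\Exp$, and $e(\cM,-)$ does not lower weights. This proves $\Phi_h^{(0)}=1$ and (1).

The terms whose degree equals their weight are $-Vy_1-Ls_2$. Cohomology in positive degree raises the weight. So for $h\geq2$, the part of $\Phi_h$ whose degree equals its weight is $\Exp(-Ls_2)$ times the $\mathrm{Sp}_{2h}$-invariant part of
\[
\Exp(-Vy_1)=\sum_\lambda(-1)^{|\lambda|}\,\mathbb S_\lambda(V)\,s_{\lambda^T}.
\]
For $|\lambda|\leq2h$, the Schur functor $\mathbb S_\lambda(V)$ has a line of invariants if all columns of $\lambda$ have even length, and has no invariants otherwise. By Littlewood's identity, the invariant part agrees with $\Exp(Ls_2)$ through weight $2h$. This proves (2).

Finally, weight $w$ occurs in $H^i(\cM_{h,n})$ only for $i\leq w$. If $w\leq(2h-2)/3$, we may therefore compute it in the polynomial ring of \S\ref{subsec:stable}. Summed over $n$, these rings have character $\Exp\big((L+y_1)/(1-L)\big)$, and dividing by $u$ gives (3).
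\end{proof}

\section{From ordinary cohomology to compact supports}\label{sec:duality}

Define $T_\gamma f=(\exp(\Delta_\gamma)f)|_{y=p}$, and abbreviate $T=T_{(L-1)\hbar}$ and $T_0=T_{-\hbar}$. These operations are continuous and are linear over series in $\hbar$ and the $p_m$. Let $\epsilon_m$ be $1$ for even $m$ and $0$ for odd $m$. Since $[\Delta_\gamma,y_m]=m\gamma_m\partial_m+\epsilon_m\gamma_{m/2}$ commutes with $\Delta_\gamma$, we have
\begin{equation}\label{eq:commutator}
T_\gamma\big((y_m-p_m)f\big)=T_\gamma\big(m\gamma_m\partial_mf+\epsilon_m\gamma_{m/2}f\big).
\end{equation}

\begin{proposition}\label{prop:duality}
We have $\Exp\bz=T(\Exp F)$. In particular, $\Exp\bz^{(0)}=T_0(\Exp F^{(0)})$.
\end{proposition}

\begin{proof}
Each degree of \eqref{eq:GK} involves finitely many weights, so we may take coefficients in $K[L^{-1}]$. Let $D$ be the ring involution that dualizes Hodge structures and sends $\hbar$ to $L^3\hbar$ and $y_m$ to $L^my_m$. It commutes with every $\Psi_m$. It dualizes the term indexed by $(h,n)$ and multiplies it by $L^{3h-3+n}$, so Poincar\'e duality gives $D\overline F=\overline F$ and $DF_c=F$. Also $D\Delta_\hbar D=\Delta_{L\hbar}$. Applying $D$ to \eqref{eq:GK} therefore gives $\Exp\overline F=\exp(\Delta_{L\hbar})\Exp F$. Comparison with \eqref{eq:GK} yields $\Exp F_c=\exp(\Delta_{(L-1)\hbar})\Exp F$.
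\end{proof}

We next move the dependence on $L$ from the operator to its argument.

\begin{lemma}\label{lem:variance}
We have $Tf=T_0(f\Exp Q)$, where
\[
Q=\frac{L(y_1-p_1)^2}{2(1-L)\hbar}-\frac{L(y_2-p_2)}{2(1+L)\hbar}+\frac{L^2}{1-L^2}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $f$ is a polynomial. Consider first a single variable $y$. For real $a>0$ and real $b,p$, the value of $\exp(\frac a2\partial^2+b\partial)f$ at $p$ is $\int f\,\nu_{a,b}\,dy$, where $\nu_{a,b}$ is the normal density with mean $p+b$ and variance $a$. Replacing $(a,b)$ by $(a(1-\delta),b(1-\delta'))$ thus has the same effect as multiplying $f$ by $\nu_{a(1-\delta),b(1-\delta')}/\nu_{a,b}$. Expand at $\delta=\delta'=0$, differentiating under the integral. Each Taylor coefficient of the ratio is a polynomial in $y,p,b,a^{-1}$, so we obtain identities of polynomials in $p,b,a^{\pm1}$. These remain true after the substitutions
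\[
a=-m\hbar^m,\qquad b=-\epsilon_m\hbar^{m/2},\qquad \delta=L^m,\qquad \delta'=\epsilon_mL^{m/2}.
\]

Apply this to every $y_m$; in a given weight only finitely many $m$ matter. We get $Tf=T_0(fe^R)$, where $R$ is the sum over $m$ of the change in
\[
-\frac{(y_m-p_m-\epsilon_m\gamma_{m/2})^2}{2m\gamma_m}-\frac12\log\gamma_m
\]
as $\gamma$ passes from $-\hbar$ to $(L-1)\hbar$. Expanding the square and the logarithm shows that $R$ is the positive weight part of
\[
\sum_m\frac1m\Psi_m\left(\frac{(y_1-p_1)^2}{2(1-L)\hbar}+\frac{y_2-p_2}{2(1+L)\hbar}+\frac{1-L}{4(1+L)}+\frac{L}{2(1-L)}\right),
\]
taken term by term. This is $\sum_m\Psi_m(Q)/m$.
\end{proof}

\section{Averages in weight zero}\label{sec:average}

\begin{proposition}\label{prop:average}
The average defined in the introduction is given by
\begin{equation}\label{eq:average}
\av f=\frac{T_0(f\Exp F^{(0)})}{T_0(\Exp F^{(0)})}.
\end{equation}
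It satisfies
\begin{gather}
\av{v_mf}=mZ_m\av f-\sum_{d\mid m}\mu(m/d)\,d\av{\partial_df},\label{eq:parts}\\
\Big\langle\exp\sum_mb_m\xi_m\Big\rangle=\exp\sum_mG_m(b_m).\label{eq:mgf}
\end{gather}
\end{proposition}

\begin{proof}
In this proof we take \eqref{eq:average} as the definition. It does not lower degrees, and so is continuous. By \eqref{eq:F},
\[
F^{(0)}=v_1-\frac1\hbar\Big(1+y_1+\frac{y_1^2+y_2}2\Big)-1.
\]
Now $m\partial_mu_d$ equals $d\,u_d$ if $d\mid m$ and is zero otherwise. Hence
\[
m\partial_m\log\Exp F^{(0)}=\sum_{d\mid m}v_d-\frac{1+y_m}{\hbar^m}-\frac{\epsilon_m}{\hbar^{m/2}}.
\]
Apply \eqref{eq:commutator}, with $\gamma=-\hbar$, to $f\Exp F^{(0)}$. The terms $y_m$ and $\epsilon_m\hbar^{m/2}$ cancel, leaving
\[
\sum_{d\mid m}\av{v_df}=\frac{P_m}{\hbar^m}\av f-m\av{\partial_mf}.
\]
M\"obius inversion gives \eqref{eq:parts}.

Take $f=\prod_ju_j^{b_j}$, where the $b_j$ are nonnegative integers, almost all zero. Then \eqref{eq:parts} reads $\av{u_mf}=(1-\hbar^m)\,m\hbar^m(Z_m-b_m)\av f$. By induction,
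\[
\Big\langle\prod_mu_m^{b_m}\Big\rangle=\prod_m\big((1-\hbar^m)\,m\hbar^mZ_m\big)^{b_m}\prod_{i=0}^{b_m-1}\Big(1-\frac i{Z_m}\Big).
\]
Take logarithms and use
\[
\sum_{i=0}^{b-1}i^j=\sum_{k=1}^{j+1}\frac{j!\,B_{j+1-k}}{(j+1-k)!\,k!}\,b^k.
\]
This proves \eqref{eq:mgf} for such exponents. All terms of $\xi_m$ and $G_m$ have degree at least $m$. So in any fixed degree, both sides of \eqref{eq:mgf} are polynomials in finitely many $b_m$, and the identity holds for indeterminate $b_m$.

Finally, $\sum_ja_jy_j=\sum_mb_m\xi_m$ when $b_m=\sum_{j\mid m}\frac{\mu(m/j)}{m/j}a_j$. With this substitution, the partial derivatives of $\sum_m G_m(b_m)$ at $a=0$ are the cumulants \eqref{eq:cumulant}. Differentiating \eqref{eq:mgf} at $a=0$ gives the sum over set partitions in the introduction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add $Q$ to the positive weight part of \eqref{eq:F}. The terms in $y_1^2/\hbar$ and $y_2/\hbar$ cancel, and we find
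\begin{equation}\label{eq:WC}
F-F^{(0)}+Q=W+C.
\end{equation}
Lemma~\ref{lem:variance} and Propositions~\ref{prop:duality} and~\ref{prop:average} then give, for any $f$,
\begin{equation}\label{eq:Tf}
T(f\Exp F)=T_0\big(f\Exp(W+C)\Exp F^{(0)}\big)=\Exp(\bz^{(0)}+C)\av{f\Exp W}.
\end{equation}
For $f=1$ the left side is $\Exp\bz$. Now apply $\Log$.
\end{proof}

For later use, take $f=y_1$ in \eqref{eq:Tf}. By \eqref{eq:commutator} the left side is $\big(p_1+(L-1)\hbar\,\partial/\partial p_1\big)\Exp\bz$, so
\begin{equation}\label{eq:derivative}
(1-L)\hbar\,\frac{\partial\bz}{\partial p_1}=p_1-\frac{\av{y_1\Exp W}}{\av{\Exp W}}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
Say that a Laurent series in $\hbar$ has \emph{type $w$} if the coefficient of each $\hbar^a$ is a finite combination of terms as in the corollary, with $r+s\le w$, with $\sum j_i\le w$, and with Laurent monomials of degree between $-a$ and $-a+4w$. Types add under multiplication, and $\Psi_k$ takes type $w$ to type $kw$. By \eqref{eq:main}, it is enough to show that $\av{\Exp W}^{(w)}$ has type $w$ for every $w$.

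By Lemma~\ref{lem:polynomial}, $(\Exp W)^{(w)}$ is a finite combination of products of three factors: a monomial in the $v_m$ and the $P_m/\hbar^m$, a power $\hbar^i$ with $0\leq i\leq3w$, and a monomial $y_{j_1}\cdots y_{j_k}$ with $j_1+\dots+j_k\leq w$. Formula \eqref{eq:parts} removes the factors $v_m$ one at a time, and produces only terms of the same form.

It remains to consider $\av{y_{j_1}\cdots y_{j_k}}$, which is a sum of products of at most $k\le w$ cumulants. We have
\[
m\hbar^mZ_m=P_m\Big(1+\sum_{d\mid m,\ d<m}\mu(m/d)\,\hbar^{m-d}\frac{P_d}{P_m}\Big),
\]
and $m-d\geq m/2$ in this sum. The logarithms $\log P_m$ and $\log(1-\hbar^m)$ contribute $\ell_j-\hbar^j$ to $c(j)$. Apart from these, the coefficient of $\hbar^a$ in any cumulant is a finite combination of Laurent monomials of degree $-a$ with pure power denominators. Thus each cumulant supplies at most one factor $\ell_j$ or one variable in the denominator. The terms $-\hbar^j$ raise the exponent $i$ by at most $w$ in total. The result has type $w$.
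\end{proof}

\section{Weights 2 and 4}\label{sec:four}

\begin{proposition}\label{prop:table}
We have $\Phi_h^{(1)}=\Phi_h^{(3)}=0$, and the parts of weight $2$ and $4$ are as follows.
\[
\begin{array}{c|c|c}
h&\Phi_h^{(2)}/L&\Phi_h^{(4)}/L^2\\ \hline
0&s_1-s_2&1-s_3+s_{31}\\
1&0&-s_4\\
2&s_1&-s_3\\
3&1+s_1&s_1\\
4&1+s_1&1+s_1+s_2\\
5&1+s_1&1+2s_1+s_2\\
\geq6&1+s_1&2+2s_1+s_2
\end{array}
\]
Consequently $\Omega\equiv1+L\alpha+L^2\beta$ modulo weights greater than $4$.
\end{proposition}

\begin{proof}
All congruences are modulo weights greater than $4$. By \eqref{eq:t} and \eqref{eq:Phi01},
\[
(1-L^2)\Phi_0\equiv\Exp\big(L(s_1-s_2)+L^2(s_{21}-s_2)\big)\equiv1+L(s_1-s_2)+L^2(s_{31}-s_3).
\]
In genus $1$, the groups $H^1(\cM_{1,1};\Sym^kV)$ have weights at least $6$, so only the invariants of $\Exp(V(1-t))$ contribute. With square brackets denoting plethysm, they are
\[
\sum_jL^js_{(j,j)}[1-t]\equiv1+L(s_2-s_1)+L^2(s_{22}-s_{21}+s_{11}+s_2-s_1s_2).
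\]
The product of the last two displays is $\Phi_1\equiv1-L^2s_4$.

For $2\leq h\leq5$, Lemma~\ref{lem:polynomial}(2) shows that we need $e(\cM_{h,n})$ only for $n\leq3$. The equivariant compactly supported Euler characteristics of these spaces are computed in \cite{Be09} for $h=2$, in \cite{Be08} for $h=3$, in \cite{BFP} for $h=4$, and in \cite[Theorem~1.2]{BCPS} for $h=5$. They are polynomials in $L$ with leading term $s_nL^d$, where $d=3h-3+n$. The coefficient of $L^{d-1}$ is $s_1s_{n-1}$ for $h=2$ and $s_n+s_1s_{n-1}$ for $h\geq3$, with $s_{-1}=0$. The coefficient of $L^{d-2}$ is given by the following table.
\[
\begin{array}{c|cccc}
&n=0&n=1&n=2&n=3\\ \hline
h=2&0&0&0&-s_3\\
h=3&0&s_1&s_2+s_{11}&s_3+s_{21}\\
h=4&1&2s_1&3s_2+s_{11}&3s_3+2s_{21}\\
h=5&1&3s_1&4s_2+2s_{11}&4s_3+3s_{21}
\end{array}
\]
By duality these are the coefficients of $L$ and $L^2$ in $e(\cM_{h,n})$. Summing over $n$ and dividing by $u=\sum s_n$ gives the stated rows.

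Some of these results are phrased for Galois representations. This makes no difference here. By \eqref{eq:GK}, both theories give the same $S_n$-characters in each weight. Moreover, $H^i(\Mbar_{g,n})$ is tautological for $i\leq4$ and all $g,n$ \cite{AC,CLP}, so the classes of weight at most $4$ are Tate.

For $h\geq7$, use Lemma~\ref{lem:polynomial}(3). For $h=6$, the groups $H^i(\cM_{6,n})$ with $i\leq3$ are stable. The only other contribution is $W_4H^4(\cM_{6,n})$, which is the image of $H^4(\Mbar_{6,n})$. The latter is tautological, so the image is spanned by stable classes. These are independent by \S\ref{subsec:stable}; see also \cite{Po}. Thus genus $6$ has the stable value as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Proposition~\ref{prop:table}, $W\equiv LW_2+L^2W_4$, where $W_2=v_1\alpha-Zy_1$ and $W_4=v_1\beta-Zy_1$. Hence
\[
\Log\av{\Exp W}\equiv L\av{W_2}+L^2\Big(\av{W_4+\tfrac12W_2^2+\tfrac12\Psi_2W_2}-S(\av{W_2})\Big).
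\]
Formula \eqref{eq:parts} gives
\begin{gather*}
\av{v_1f}=\av{(Z-\partial_1)f},\qquad \av{v_1^2f}=\av{(Z-\partial_1)(Z-1-\partial_1)f},\\
\av{v_2f}=\av{(\Psi_2(Z)-Z+\partial_1-2\partial_2)f}.
\end{gather*}
Therefore
\begin{align*}
\av{W_2}&=\av{Z\rho-\alpha'},\\
\av{W_4}&=\av{Z\beta-\beta'-Zy_1},\\
\av{W_2^2}&=\av{Z^2\rho^2+Z(2\alpha-\alpha^2+2y_1\alpha'-4\alpha\alpha')+2(\alpha')^2+2\alpha(\alpha'+\alpha'')},\\
\av{\Psi_2W_2}&=\av{\Psi_2(Z\rho)-Z\Psi_2(\alpha)-2\Psi_2(\alpha')}.
\end{align*}
It follows that $\av{W_4+\frac12W_2^2+\frac12\Psi_2W_2}=\av J$. Adding $C^{(4)}$ completes the proof.
\end{proof}

\begin{example}
The same computation gives
\[
\bz^{(2)}=L\Big(\frac{p_1^2+p_2}{2\hbar}+\av{Z\rho-\alpha'}\Big).
\]
After inserting \eqref{eq:cumulant}, this is \cite[Theorem~1.1]{PW2}.

Expanding Theorem~\ref{thm:four} through $\hbar^5$ gives $\chi_4(g,0)=0$ for $2\leq g\leq6$, and
\[
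\chi_4(g,1)=0,\ 0,\ 0,\ -1,\ 0,\ -1\qquad\text{for } g=1,\dots,6.
\]
For $g=4,5,6$ these agree with the coefficients of $L^2$ in the polynomials of \cite{BFP,BCPS}. Only the three leading coefficients of those polynomials were used as input.
\end{example}

\section{Many marked points}

In this section we set $p_m=0$ for $m\geq2$, after all plethystic operations have been performed. We write $P=P_1$ and $\xi=\xi_1$. Let $f=\sum\hbar^{g-1}f_g$ be the resulting specialization of $\bz$, so that $\chi_w(g,n)/n!$ is the dimension of the coefficient of $p_1^n$ in $f_g^{(w)}$. For $g\geq2$ and $w\geq1$, Corollary~\ref{cor:structure} shows that $f_g^{(w)}$ is a polynomial in $P^{\pm1}$ and $\log P$. We need its most singular term at $P=0$. The symbol $O(P^a)$ denotes a series that lies in $P^aK[P,\log P]$ in each weight.

\subsection{Reduction to one variable}
Define the \emph{order} of a monomial additively: $\hbar$, $P$, and $e^\xi$ have order $1$, while $\xi$ and $\log P$ have order $0$, and $\xi_m$ has order $m/2$ for $m\geq2$. Define an order-preserving average on polynomials in $\xi$ and $e^\xi$ by
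\begin{equation}\label{eq:av0}
\av{e^{b\xi}}_0=P^b\exp\Big(-\sum_{\substack{k\geq1,\ r\geq0\\ r+k\geq2}}\frac{(r+k-2)!\,B_r}{r!\,k!}\,b^k(\hbar/P)^{r+k-1}\Big)
\end{equation}
and its derivatives in $b$. Then $\av{e^{b\xi}}=(1-\hbar)^b\av{e^{b\xi}}_0$, and the leading part of \eqref{eq:parts} for $m=1$ is
\begin{equation}\label{eq:parts0}
\av{(e^\xi-P)\phi}_0=-\hbar\av{d\phi/d\xi}_0.
\end{equation}
From now on $t=L^{-1}\log(1+L\xi)$, which is the order zero part of \eqref{eq:t}. Put
\[
W_0=\frac1\hbar\left(\frac{e^{(1+L)t}}{1-L^2}-e^\xi-\frac{LP\xi}{1-L}\right),\qquad \EE[\phi]=\frac{\av{\phi\,e^{W_0}}_0}{\av{e^{W_0}}_0}.
\]

Let $A(x)$ be the odd weight part of $e(\cM_{1,1},\Exp(V)e^{-xV})$. Odd weights arise only from $H^1$ of coefficient systems of even weight. So $A^{(w)}(x)$ is a polynomial of degree at most $w-1$, and its coefficient of $x^{w-1}$ has dimension $-\sigma_w/(w-1)!$.

\begin{lemma}\label{lem:leading}
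Modulo terms of order at least $1$, we have $(1-L)\hbar\,\partial f/\partial P\equiv P-1-\EE[\xi]$. Up to series independent of $P$, we also have:
\begin{enumerate}
\item $f-f^{(0)}-C\equiv\log\av{e^{W_0}}_0$ modulo terms of order at least $1$;
\item the odd weight part of $f$ is $\EE[e^{(1+L)t}A(t)]$ modulo terms of order at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:mgf}, the average of a product of functions of distinct $\xi_m$ is the product of their averages. For $m\geq2$ we have $m\hbar^mZ_m\in1+\hbar^{\lceil m/2\rceil}\QQ[P,\hbar]$. Hence the $k$th derivative of $G_m$ at $0$ lies in $\hbar^{\lceil km/2\rceil}\QQ[P][[\hbar]]$, and so does $\av{\xi_m^k}$. It follows that averaging does not lower orders.

Let $N$ be the specialization of $\sum_{m\geq2}\Psi_m(W+C)/m$. It involves neither $P$ nor $\xi$, so the order of each of its terms is half the degree. In \eqref{eq:WC}, the terms of $F$ have positive degree, while $Q$ has degree zero and even weights. Thus $N$ has order at least $0$. Its odd weight part comes from $\Psi_m(F)$ with $m\geq3$ odd, and so has order at least $3/2$.

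Next, $y_1-\xi$ has order at least $1$, and
\[
W=e^\xi\sum_{h\geq0}\hbar^{h-1}(\Phi_h-1)-\frac{LPy_1}{(1-L)\hbar}.
\]
So $W$ has order at least $0$, and its order zero part is $W_0$. Since $\Phi_0$ has only even weights, the odd weight part of $W$ has order at least $1$. Its order one part comes from $h=1$ and equals $e^{(1+L)t}A(t)$.

By Theorem~\ref{thm:main}, $f-f^{(0)}-C$ differs from $\log\av{e^{W+N}}$ by a series independent of $P$. The quotient in \eqref{eq:derivative} is $\av{y_1e^{W+N}}/\av{e^{W+N}}$. Let $n_0$ be the order zero part of $\av{e^N}$, an invertible constant. Then $\av{e^{W+N}}$ and $\av{y_1e^{W+N}}$ have order zero parts $n_0\av{e^{W_0}}_0$ and $n_0\av{\xi e^{W_0}}_0$. The odd weight part of $\av{e^{W+N}}$ begins in order one, with $n_0\av{e^{(1+L)t}A(t)e^{W_0}}_0$. After averaging all orders are integers, and the three claims follow.
\end{proof}

\subsection{Homogeneity}
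Put $\tau=t-\log P$ and $\eta=\hbar P^{-1-L}$. By \eqref{eq:av0}, $\av{(\xi-\log P)^j}_0$ is divisible by $\hbar^{\lceil j/2\rceil}$. Also $\tau\equiv\xi-\log P$ modulo $L$, and each weight of $e^{W_0}$ has a pole of finite order in $\hbar$. Therefore $\EE[\tau^j]$ tends to zero $\hbar$-adically in each weight, and $\EE$ may be applied termwise to power series in $\tau$.

\begin{lemma}\label{lem:scaling}
For $\phi\in\QQ[[L,\tau]]$, the coefficient of $\hbar^g$ in $\EE[\phi]$ lies in $\QQ[[L]]\,P^{-(1+L)g}$. Moreover,
\begin{equation}\label{eq:scaled}
\EE\big[e^{L\tau}(e^\tau-1)\phi\big]=-(1-L)\,\eta\;\EE\big[d\phi/d\tau+L\phi\big].
\end{equation}
\end{lemma}

\begin{proof}
We have $dt/d\xi=e^{-Lt}$, and hence $\hbar\,dW_0/d\xi+e^\xi-P=(e^t-P)/(1-L)$. Applying \eqref{eq:parts0} to $e^{L\tau}\phi\,e^{W_0}$ gives \eqref{eq:scaled}. For $\phi=\tau^j$, it says that $M_j=\EE[\tau^j]$ satisfies
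\begin{equation}\label{eq:recursion}
M_{j+1}+\sum_{i\geq2}q_iM_{j+i}=-(1-L)\,\eta\,(jM_{j-1}+LM_j)\qquad(j\geq0),
\end{equation}
with $q_i\in\QQ[L]$.

The derivation $\Theta=(1+L)\hbar\,\partial/\partial\hbar+P\,\partial/\partial P$ annihilates $\eta$. So the series $\Theta M_j$ also satisfy \eqref{eq:recursion} and tend to zero, and $\Theta M_0=0$. Suppose they are not all zero. Choose the least power of $L$ occurring in any of them, then the least power of $\hbar$ occurring with it, and then the largest $j$ such that this monomial occurs in $\Theta M_{j+1}$. It occurs in no other term of the $j$th equation, a contradiction. Thus $\Theta M_j=0$ for all $j$, which is the first claim.
\end{proof}

Let $d_g$ be the coefficient of $\eta^g$ in $\EE[(e^{L\tau}-1)/L]$, and let $m_{g,j}$ be the coefficient of $\eta^{g-1}$ in $\EE[e^{(1+L)\tau}\tau^j]$. Both are power series in $L$. Note that $\xi=(P^Le^{L\tau}-1)/L$. For $g\geq2$, Lemmas~\ref{lem:leading} and~\ref{lem:scaling} now give
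\begin{align}
f_g&=c_g\,P^{(1+L)(1-g)}+O(P^{2-g}),\qquad c_g=\frac{d_g}{(g-1)(1-L^2)},\label{eq:even}\\
f_g^{\mathrm{odd}}&=P^{(1+L)(2-g)}\sum_{j\geq0}\frac{m_{g,j}}{j!}\,\frac{d^jA}{dx^j}(\log P)+O(P^{3-g})+\text{constant},\label{eq:odd}
\end{align}
where $f_g^{\mathrm{odd}}$ is the odd weight part of $f_g$.

\begin{lemma}\label{lem:constants}
Let $g\geq2$.
\begin{enumerate}
\item We have $c_g(0)=-\frac{B_g}{g(g-1)}$. If $g$ is odd, then $c_g\equiv\frac{(g-2)B_{g-1}}{2(g-1)}L$ modulo $L^2$.
\item We have $m_{g,0}(0)=0$. Also $m_{2,1}(0)=-\frac12$, and $m_{g,1}(0)=-\frac{B_{g-1}}{g-1}$ for $g\geq3$.
\item If $g\geq4$ is even, then $L^2$ divides $m_{g,0}$, and $m_{g,2}(0)=-\frac{(g-3)B_{g-2}}{g-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $P=1$ and write $X_j=\av{\xi^j}_0$. By \eqref{eq:av0},
\[
X_1=-\sum_{r\geq1}\frac{B_r}r\hbar^r,\qquad X_2=X_1^2-\sum_{r\geq0}B_r\hbar^{r+1}.
\]
The only nonzero Bernoulli number of odd index is $B_1$. So for odd $r\geq3$, the coefficient of $\hbar^r$ in $X_2$ is $-rB_{r-1}/(r-1)$.

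At $L=0$ we have $\EE=\av{\,\cdot\,}_0$, so $d_g(0)=-B_g/g$. By Lemma~\ref{lem:leading}(1) and \eqref{eq:parts0}, the coefficient of $L$ in $c_g$ is the coefficient of $\hbar^{g-1}$ in
\[
\frac1\hbar\av{e^\xi\big(\xi-\tfrac12\xi^2\big)-\xi}_0=-\frac{X_2}{2\hbar}+X_1-1.
\]
This proves (1). Taking $\phi=1$ in \eqref{eq:scaled} shows that $m_{2,0}=Ld_1-L(1-L)$ and $m_{g,0}=Ld_{g-1}$ for $g\geq3$, which gives the claims about $m_{g,0}$. The remaining values are read off from $\av{e^\xi\xi^j}_0=X_j-j\hbar X_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
The coefficient of $p_1^n/n!$ in $P^{-a}$ is $(-1)^n\Gamma(n+a)/\Gamma(a)$. Differentiating in $a$ shows that the corresponding coefficient of $P^{-a}(\log P)^k$ is asymptotic to
\begin{equation}\label{eq:transfer}
\begin{cases}
(-1)^{n+k}\,(n+a-1)!\,(\log n)^k/(a-1)!&\text{if } a\geq1,\\
(-1)^{n+k}\,k\,(n-1)!\,(\log n)^{k-1}&\text{if } a=0 \text{ and } k\geq1.
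\end{cases}
\end{equation}
For every integer $a$ it is $O\big((n+a-1)!\,(\log n)^k\big)$. So it suffices to find the highest power of $\log P$ in each weight of the main terms of \eqref{eq:even} and \eqref{eq:odd}.

In weight $2k$, Lemma~\ref{lem:constants}(1) shows that this term is $L^kP^{1-g}$ times
\[
-\frac{B_g}{g(g-1)}\frac{((1-g)\log P)^k}{k!}\quad(g\text{ even}),\qquad
\frac{(g-2)B_{g-1}}{2(g-1)}\frac{((1-g)\log P)^{k-1}}{(k-1)!}\quad(g\text{ odd}).
\]

Now let $w\geq11$ be odd. Consider a weight $w$ term in the $j$th summand of \eqref{eq:odd} that takes $L^i$ from $m_{g,j}$ and $L^{i'}$ from $P^{L(2-g)}$. Its degree in $\log P$ is at most $w-1-j-2i-i'$. If $g$ is odd or $g=2$, then Lemma~\ref{lem:constants}(2) shows that the highest degree is attained only for $j=1$ and $i=i'=0$. If $g\geq4$ is even, then $j=0$ forces $i\geq2$ and $j=1$ forces $i\geq1$, so it is attained only for $j=2$ and $i=i'=0$. After taking dimensions, the leading terms in these two cases are
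\[
-\sigma_w\,m_{g,1}(0)\,P^{2-g}\frac{(\log P)^{w-2}}{(w-2)!}\qquad\text{and}\qquad-\sigma_w\,\frac{m_{g,2}(0)}2\,P^{2-g}\frac{(\log P)^{w-3}}{(w-3)!}.
\]
Applying \eqref{eq:transfer} gives the stated formulas. For $g=2$ and odd $w$ one uses the case $a=0$, and the result agrees with the formula for even $g$.
\end{proof}

\end{document}
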